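# Structured cospans by points: an elementary proof of the Baez–Courser theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baez and Courser proved that structured cospans form a symmetric monoidal double category. We give a short, self-contained proof by looking at the maps out of the apex of a cospan. Under composition and tensor product these maps become tuples. Each structural isomorphism regroups a tuple, and each coherence axiom holds because regrouping does not change the entries. This one argument constructs both the double category and its symmetric monoidal structure. It uses no theorem about cospans, double categories, 2-categories or fibrations.

## 1. The theorem and its earlier proofs

Let $L\colon\mathsf A\to\mathsf X$ be a functor. A *structured cospan* from $a$ to $b$ is a diagram
$$M=\bigl(La\xrightarrow{\,i\,}x\xleftarrow{\,o\,}Lb\bigr),$$
with *feet* $a,b\in\mathsf A$ and *apex* $x$. A *cell* $M\to M'$ consists of feet $f\colon a\to a'$, $g\colon b\to b'$ and a map $h\colon x\to x'$ such that $h\circ i=i'\circ Lf$ and $h\circ o=o'\circ Lg$.

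**Theorem.** *Let $\mathsf A$ have chosen finite coproducts, let $\mathsf X$ have chosen finite colimits, and let $L$ preserve finite coproducts. Then there is a symmetric monoidal double category ${}_L\mathbb C\mathbf{sp}(\mathsf X)$ as follows.*

- *Its category of objects is $(\mathsf A,+,0)$. Its category of arrows consists of the structured cospans and their cells.*
- *The horizontal identity $U_a$ is $La\xrightarrow{1}La\xleftarrow{1}La$. Horizontal composition $\odot$ of cospans and cells is given by pushout.*
- *The tensor product of cospans and cells is given by coproduct:*
$$M\otimes M'=\bigl(L(a+a')\cong La+La'\xrightarrow{i+i'}x+x'\xleftarrow{o+o'}Lb+Lb'\cong L(b+b')\bigr).$$
- *All structural isomorphisms are the canonical ones given by the universal properties of these colimits.*

This contains the main theorem of Baez and Courser [BC, Theorem 3.9], which assumes in addition that $\mathsf A$ has, and $L$ preserves, all finite colimits. The weaker hypotheses are due to Courser [C, Theorem 3.2.3].

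### Earlier proofs

I know of four proofs.

1. Courser [C] verifies the axioms directly, at length.
2. Baez and Courser [BC] build a pseudocategory in the 2-category of finitely cocomplete categories. They transport it to the 2-category of symmetric monoidal categories, checking that the relevant pullbacks are preserved.
3. Baez, Courser and Vasilakopoulou [BCV, Theorem 3.1] use Shulman's construction of double categories from monoidal bifibrations.
4. Patterson [P, Theorem 2.3] shows that the double category is cocartesian and deduces that it is symmetric monoidal.

Patterson's is the simplest of these. Its own text is short, but it rests on four further results:

- **(i)** Structured cospans form a double category, taken from [BC, Theorem 2.3].
- **(ii)** The double category of ordinary cospans is cocartesian. This is the case $L=1_{\mathsf X}$ of the statement being proved, and it supplies the invertibility of the interchange map.
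- **(iii)** Compatible coproducts of objects and of horizontal arrows make a double category a cocartesian object in the 2-category of double categories (see [A]).
- **(iv)** A cocartesian object in a 2-category with finite products is a symmetric pseudomonoid [S, Remark 2.11].

All the coherence axioms are verified inside these imported results.

### What is new

The contribution is a proof that needs none of (i)–(iv) and does not pass through any general theorem in their place. The invertibility of the interchange map reduces to the fact that two pairs are equal exactly when their entries are. All the coherence axioms, including those of the underlying double category, follow from one observation about tuples. The only outside fact used is that a category with chosen finite coproducts is symmetric monoidal [M, Chapter VII].

The tool is classical. It is the method of generalized elements, that is, the Yoneda lemma [M, §§III.2, III.6], and its use for computing with spans is folklore. To my knowledge it has not been used to prove this theorem.

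Section 2 recalls the definition, Section 3 is the whole proof, and Section 4 gives some by-products.

## 2. The definition

We use the explicit definition of a symmetric monoidal double category from [S, §2], which is the one used in [BC, Appendix A]. We write $M\odot N$ for "$M$ followed by $N$".

The data begin with categories $\mathbb D_0,\mathbb D_1$ and functors
$$S,T\colon\mathbb D_1\to\mathbb D_0,\qquad U\colon\mathbb D_0\to\mathbb D_1,\qquad \odot\colon\mathbb D_1\times_{\mathbb D_0}\mathbb D_1\to\mathbb D_1,\qquad \otimes\colon\mathbb D_1\times\mathbb D_1\to\mathbb D_1,$$
where $U$ and $\odot$ have the usual sources and targets. The category $\mathbb D_0$ is symmetric monoidal, with structure written $(+,0,\alpha,\lambda,\rho,\sigma)$.

There are also nine natural isomorphisms in $\mathbb D_1$, the *constraints*. Their types are listed in Table 2 below.

- The constraints $\mathfrak a,\mathfrak l,\mathfrak r,\chi,\mu$ must be *globular*, meaning that $S$ and $T$ send them to identities.
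- The functors $S$ and $T$ must send $\otimes$ to $+$, and the constraints $\alpha,\lambda,\rho,\sigma$ to their namesakes in $\mathbb D_0$.

The axioms are the following seventeen equations. We list them so that the reader can confirm their common shape, which is what the proof uses.

**Table 1. The axioms.**

| | Domain | Equation |
|---|---|---|
| 1 | $((M\odot N)\odot P)\odot Q$ | $\mathfrak a\,\mathfrak a=(1\odot\mathfrak a)\,\mathfrak a\,(\mathfrak a\odot1)$ |
| 2 | $(M\odot U_b)\odot N$ | $(1\odot\mathfrak l)\,\mathfrak a=\mathfrak r\odot1$ |
| 3 | $((M\otimes N)\otimes P)\otimes Q$ | $\alpha\,\alpha=(1\otimes\alpha)\,\alpha\,(\alpha\otimes1)$ |
| 4 | $(M\otimes U_0)\otimes N$ | $(1\otimes\lambda)\,\alpha=\rho\otimes1$ |
| 5 | $(M\otimes N)\otimes P$ | $\alpha\,\sigma\,\alpha=(1\otimes\sigma)\,\alpha\,(\sigma\otimes1)$ |
| 6 | $M\otimes N$ | $\sigma\,\sigma=1$ |
| 7 | $((M\otimes N)\odot(M'\otimes N'))\odot(M''\otimes N'')$ | $(\mathfrak a\otimes\mathfrak a)\,\chi\,(\chi\odot1)=\chi\,(1\odot\chi)\,\mathfrak a$ |
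| 8 | $U_{a+b}\odot(M\otimes N)$ | $(\mathfrak l\otimes\mathfrak l)\,\chi\,(\mu\odot1)=\mathfrak l$ |
| 9 | $(M\otimes N)\odot U_{a+b}$ | $(\mathfrak r\otimes\mathfrak r)\,\chi\,(1\odot\mu)=\mathfrak r$ |
| 10 | $((M\otimes N)\otimes P)\odot((M'\otimes N')\otimes P')$ | $\alpha\,(\chi\otimes1)\,\chi=(1\otimes\chi)\,\chi\,(\alpha\odot\alpha)$ |
| 11 | $(U_0\otimes M)\odot(U_0\otimes N)$ | $\lambda\,(\mathfrak l\otimes1)\,\chi=\lambda\odot\lambda$ |
| 12 | $(M\otimes U_0)\odot(N\otimes U_0)$ | $\rho\,(1\otimes\mathfrak r)\,\chi=\rho\odot\rho$ |
| 13 | $(M\otimes N)\odot(M'\otimes N')$ | $\sigma\,\chi=\chi\,(\sigma\odot\sigma)$ |
| 14 | $U_{(a+b)+c}$ | $\alpha\,(\mu\otimes1)\,\mu=(1\otimes\mu)\,\mu\,U_\alpha$ |
| 15 | $U_{0+a}$ | $\lambda\,\mu=U_\lambda$ |
| 16 | $U_{a+0}$ | $\rho\,\mu=U_\rho$ |
| 17 | $U_{a+b}$ | $\sigma\,\mu=\mu\,U_\sigma$ |

The *variables* of axioms 1–13 are the horizontal arrows $M,N,\dots$. The variables of axioms 14–17 are the objects $a,b,c$. Each variable of an axiom occurs exactly once in its domain, and exactly once in every expression through which its two sides pass.

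## 3. The proof

Take $\mathbb D_0=\mathsf A$. Let $\mathbb D_1$ be the category of structured cospans and cells, and let $S,T$ give the two feet.

Let $z$ range over the objects of $\mathsf X$. We make two definitions.

- A **point** of an object $a\in\mathsf A$ is a map $p\colon La\to z$.
- A **point** of a structured cospan $M$ is a map $u\colon x\to z$ out of its apex. Its **ends** are the points $u^-=u\circ i$ and $u^+=u\circ o$ of the two feet.

Points pull back. For a morphism $f$ of $\mathsf A$ put $f^*p=p\circ Lf$, and for a cell $\varphi$ with apex map $h$ put $\varphi^*v=v\circ h$.

Call a rule sending points to points *natural* if it commutes with postcomposition by all maps $z\to z'$. Every rule below is natural, because it is built from precomposition and from the copairing of maps out of a colimit.

**Lemma (Yoneda).** *Cells $\varphi\colon M\to N$ with feet $f,g$ correspond bijectively to natural rules $\varphi^*$ from points of $N$ to points of $M$ such that*
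$$(\varphi^*v)^-=f^*(v^-),\qquad(\varphi^*v)^+=g^*(v^+).\tag{1}$$
*If $f,g$ are invertible and the rule is bijective, then the cell is invertible.*

*Proof.* Let $y$ be the apex of $N$. A natural rule $R$ satisfies $R(v)=v\circ R(1_y)$, so it is precomposition with a unique map $h$. The equations (1) at $v=1_y$ say that $(f,h,g)$ is a cell, and they imply (1) for all $v$. If $R$ is bijective, its inverse is natural and yields $h^{-1}$. ∎

### Step 1. Points are tuples

Since $L$ preserves finite coproducts, $0$ has a single point $\ast$ for each $z$. Likewise a point of $a+b$ is a pair $\langle p,q\rangle$, namely its pullbacks along the two injections. Sums of morphisms and the constraints of $\mathsf A$ are defined by their composites with the injections, so
$$\begin{gathered}(f+g)^*\langle p,q\rangle=\langle f^*p,g^*q\rangle,\qquad \alpha^*\langle p,\langle q,r\rangle\rangle=\langle\langle p,q\rangle,r\rangle,\\ \lambda^*p=\langle\ast,p\rangle,\qquad\rho^*p=\langle p,\ast\rangle,\qquad\sigma^*\langle q,p\rangle=\langle p,q\rangle.\end{gathered}\tag{2}$$

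The definition of $U$ and the universal properties of pushouts and coproducts give the following.

- A point of $U_a$ is a point $p$ of $a$. Both of its ends are $p$.
- A point of $M\odot N$ is a pair $(u,v)$ of points with $u^+=v^-$. Its ends are $u^-$ and $v^+$.
- A point of $M\otimes N$ is any pair $\langle u,v\rangle$ of points. Its ends are $\langle u^-,v^-\rangle$ and $\langle u^+,v^+\rangle$.

On cells, the three operations act entry by entry:
$$U_f^*\,p=f^*p,\qquad(\varphi\odot\psi)^*(u,v)=(\varphi^*u,\psi^*v),\qquad(\varphi\otimes\psi)^*\langle u,v\rangle=\langle\varphi^*u,\psi^*v\rangle.\tag{3}$$
The middle formula makes sense because $(\varphi^*u)^+=g^*(u^+)=g^*(v^-)=(\psi^*v)^-$, where $g$ is the foot shared by $\varphi$ and $\psi$.

By the description of the ends, these rules satisfy (1), so they define cells. Their apex maps are $Lf$ and the usual induced maps of pushouts and coproducts. Being entrywise, the operations preserve identities and composites. Thus $U,\odot,\otimes$ are functors, and $S,T$ send $\otimes$ to $+$.

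### Step 2. Constraints regroup tuples

Define the constraints by the following rules. Each sends a point of the codomain to a point of the domain.

**Table 2. The constraints.**

| Constraint | Rule |
|---|---|
| $\mathfrak a\colon(M\odot N)\odot P\to M\odot(N\odot P)$ | $(u,(v,w))\mapsto((u,v),w)$ |
| $\mathfrak l\colon U_a\odot M\to M$ | $u\mapsto(u^-,u)$ |
| $\mathfrak r\colon M\odot U_b\to M$ | $u\mapsto(u,u^+)$ |
| $\chi\colon(M\otimes N)\odot(M'\otimes N')\to(M\odot M')\otimes(N\odot N')$ | $\langle(u,u'),(v,v')\rangle\mapsto(\langle u,v\rangle,\langle u',v'\rangle)$ |
| $\mu\colon U_{a+b}\to U_a\otimes U_b$ | $\langle p,q\rangle\mapsto\langle p,q\rangle$ |
| $\alpha\colon(M\otimes N)\otimes P\to M\otimes(N\otimes P)$ | $\langle u,\langle v,w\rangle\rangle\mapsto\langle\langle u,v\rangle,w\rangle$ |
| $\lambda\colon U_0\otimes M\to M$ | $u\mapsto\langle\ast,u\rangle$ |
| $\rho\colon M\otimes U_0\to M$ | $u\mapsto\langle u,\ast\rangle$ |
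| $\sigma\colon M\otimes N\to N\otimes M$ | $\langle v,u\rangle\mapsto\langle u,v\rangle$ |

*Each rule is a well-defined bijection.* For $\mathfrak a$, both tuples are subject to the conditions $u^+=v^-$ and $v^+=w^-$. For $\chi$, the conditions on the two tuples are
$$u^+=(u')^-\ \text{ and }\ v^+=(v')^-,\qquad\text{respectively}\qquad\langle u^+,v^+\rangle=\langle(u')^-,(v')^-\rangle,$$
and these are equivalent. For $\mathfrak l,\mathfrak r,\lambda,\rho$, the inserted entry is the only possible one. For $\mu,\alpha,\sigma$ there are no conditions.

*Each rule gives an invertible cell with the required feet.* The first five rules leave both ends unchanged. The last four act on both ends by the corresponding formula in (2). By the Lemma, the first five are globular isomorphisms, and the last four are isomorphisms whose feet are the constraints of $\mathsf A$. The entries of a tuple are its restrictions along colimit injections, so these cells are the canonical maps required by the Theorem.

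*The constraints are natural with respect to cells.* On feet this is trivial or is naturality in $\mathsf A$. On points, cells act entry by entry, by (2) and (3), and this commutes with regrouping and with inserting $\ast$. By (1) it also commutes with inserting $u^-$ or $u^+$.

### Step 3. Regrouping does not change the entries

Take any axiom in Table 1. Its two sides are cells $E\to F$.

They have the same feet. Indeed, $S$ and $T$ turn axioms 3–6 into the symmetric monoidal axioms of $\mathsf A$. They turn each other axiom into a tautology, because globular cells become identities.

By the Lemma, it remains to compare the two sides on points. A point of any expression in the axiom is a nested tuple with exactly one entry for each variable. Call that entry the *value* of the variable. We make two observations.

**(a) Both sides preserve the value of every variable.** Each rule in Table 2 does so, also when its letters stand for whole subtuples. So do $U_\alpha,U_\lambda,U_\rho,U_\sigma$, by (2). The property passes to composites, and by (3) to $\odot$ and $\otimes$ of cells.

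**(b) A point of $E$ is determined by the values of the variables.** Its only other entries are $\ast$ and, in axioms 2, 8 and 9, a point of a horizontal identity. That point must equal the adjacent end of its neighbour.

Now pull any point of $F$ back along the two sides. By (a), the two resulting points of $E$ give the same value to each variable. By (b), they are equal. Hence the axiom holds, and the Theorem is proved. ∎

**Example.** In axiom 9, the left side pulls a point back as follows:
$$\langle u,v\rangle\ \mapsto\ \langle(u,u^+),(v,v^+)\rangle\ \mapsto\ (\langle u,v\rangle,\langle u^+,v^+\rangle)\ \mapsto\ (\langle u,v\rangle,\langle u^+,v^+\rangle).$$
The result is $\mathfrak r^*\langle u,v\rangle$, as (a) and (b) guarantee.

**The monoidal unit.** We have used $U_0$ as the unit, as the definition in [BC, Appendix A] requires. The statement of [BC, Theorem 3.9] displays it as $L0\to0_{\mathsf X}\leftarrow L0$. Since $L0$ is initial, there is a unique cell from $U_0$ to that cospan, and it is a globular isomorphism. Transporting the unit along it gives the displayed form.

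## 4. By-products

Nothing in this section is needed for the Theorem.

### Weaker hypotheses

The parts of Section 3 concerning $U,\odot,\mathfrak a,\mathfrak l,\mathfrak r$ and axioms 1–2 use only pushouts in $\mathsf X$. They therefore construct the double category for an arbitrary functor $L$, which is [BC, Theorem 2.3].

Coproducts in $\mathsf A$ entered only through the symmetric monoidal structure they provide and the first paragraph of Step 1. Suppose instead that $\mathsf A$ is any symmetric monoidal category and that $L\colon\mathsf A\to(\mathsf X,+,0)$ is strong symmetric monoidal. The structure isomorphisms of $L$ identify points of a tensor product with pairs, and give the unit a single point. The formulas (2) are then the naturality and coherence conditions for $L$, read on points. So the proof applies unchanged.

This generality can also be reached by Courser's foot replacement [C, §3.1]. It lies outside the cocartesian method, since $\mathsf A$ may be, for example, finite sets and injections under disjoint union.

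### Colimits of structured cospans

The proofs in [BC] and [P] also yield information about colimits. Points recover it directly.

**Proposition.** *Let $\mathsf X$ have pushouts. Suppose that $\mathsf A$ and $\mathsf X$ have colimits of some small shape, and that $L$ preserves them. Then $\mathbb D_1$ has colimits of that shape, and $S,T,U,\odot$ preserve them.*

*Proof.* Given a diagram $(M_k)$, take the chosen colimits of its left feet, apexes and right feet. Since $L$ preserves the colimits of the feet, points of each of the three are compatible families of points. The rule $(u_k)^\pm=(u_k^\pm)$ therefore defines the legs of a structured cospan $M$, and the colimit injections form cells $M_k\to M$.

A cocone of cells $M_k\to N$ induces unique maps on the feet and apex of $M$. These satisfy (1), because (1) can be tested for each $k$. So $M$ is the colimit, and $S,T$ preserve it. In particular, colimits of composable pairs are computed componentwise.

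A point of $(\operatorname{colim}M_k)\odot(\operatorname{colim}N_k)$ is a pair of compatible families with $u_k^+=v_k^-$ for all $k$. A point of $\operatorname{colim}(M_k\odot N_k)$ is a compatible family of pairs satisfying the same equations. The comparison cell is globular and regroups the first into the second, so it is invertible by the Lemma. The same holds for $U$, since the points of both $U_{\operatorname{colim}a_k}$ and $\operatorname{colim}U_{a_k}$ are the compatible families $(p_k)$. ∎

For finite shapes this is the right exactness in [BC, Theorem 3.7]. For finite discrete shapes it is the explicit form of Patterson's cocartesianness.

### The bicategory and the category

For $f\colon a\to b$ in $\mathsf A$, put $\hat f=(La\xrightarrow{Lf}Lb\xleftarrow{1}Lb)$. Writing cells as (left foot, apex map, right foot), we have
$$\eta=(1,Lf,f)\colon U_a\to\hat f,\qquad\varepsilon=(f,1,1)\colon\hat f\to U_b.$$
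Clearly $\varepsilon\eta=U_f$. Also $\mathfrak r\,(\eta\odot\varepsilon)=\mathfrak l$, since both sides are globular and pull $p$ back to $(f^*p,p)$. These two equations say that $\hat f$ is a companion of $f$. Its mirror image is a conjoint.

The main theorem of [S] states that if every vertical morphism of a symmetric monoidal double category has a companion and a conjoint, then its horizontal bicategory is symmetric monoidal. Exactly as in [BC, Corollaries 3.10 and 3.11], structured cospans therefore form a symmetric monoidal bicategory, and their isomorphism classes form a symmetric monoidal category.
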